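\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{que}[equation]{Question}

\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{eg}[equation]{Example}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pr}{pr}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
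\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\half}{\tfrac12}

\title{Explicit points in Kummer towers and relations among Gauss sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and let $d$ be any positive integer prime to $p$. We construct an explicit algebraic cycle for every Tate character of a product of degree~$d$ Fermat varieties over $\overline{\FF}_p$ that satisfies a parity condition. The condition is automatic when $d$ is a prime power. From these cycles we obtain generators of a full-rank subgroup of the Legendre curve $y^2=x(x+1)(x+t^d)$ over $\overline{\FF}_p(t)$ for every $d$, of $y^2+xy-t^dy=x^3$ whenever $3\nmid d$, and of $y^2+xy=x^3-t^d$ whenever $6\nmid d$. The construction rests on a determination of all multiplicative relations among Gauss sums in characteristic~$p$, up to roots of unity. We show that, once characters of auxiliary orders are allowed, a relation follows from the classical ones if and only if it satisfies the parity condition.
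\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, let $k=\overline{\FF}_p$, and let $A=\ZZ_{(p)}/\ZZ$ be the prime-to-$p$ part of $\QQ/\ZZ$. Fix an embedding $\nu\colon k^*\to\Qb^*$. If $a\in A$ is non-zero and $q$ is a power of $p$ with $(q-1)a=0$, let $g_q(a)$ be the Gauss sum of the character $\nu^{(q-1)a}$ of $\FF_q^*$. We call a tuple $\alpha=(a_1,\dots,a_{2n})$ of non-zero elements of $A$ \emph{pure} if $g_q(a_1)\cdots g_q(a_{2n})$ is $q^n$ times a root of unity. Suppose that $d$ is prime to $p$ and kills every $a_i$, and let $f$ be the order of $p$ modulo $d$. By Stickelberger's theorem, $\alpha$ is pure if and only if
\begin{equation}\label{pure}
\sum_{i=1}^{2n}\ \sum_{j=0}^{f-1}\Bigl(\langle p^jta_i\rangle-\half\Bigr)=0\qquad\text{for all }t\in(\ZZ/d\ZZ)^*,
\end{equation}
where $\langle\,\cdot\,\rangle$ is the fractional part. Pure tuples index the Tate classes on Fermat varieties, and through them the rational points on several well-known elliptic curves over $k(t)$. We start with the pure tuples supplied by classical identities.

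\begin{defn}\label{basic}
The following tuples are \emph{basic}. In each case $a\neq0$.
\begin{enumerate}
\item (Reflection and Frobenius.) The pair $(a,-p^ja)$, for $j\geq0$.
\item (Hasse--Davenport.) For a prime $\ell\neq p$, let $b_1,\dots,b_\ell$ be the solutions of $\ell b=a$. We take $(b_1,\dots,b_\ell,-a)$ if $\ell$ is odd, and $(b_1,b_2,-a,\half)$ if $\ell=2$.
\item (Semiprimitive.) The pair $(a,\half)$, if $(p^j+1)a=0$ for some $j\geq1$.
\end{enumerate}
A tuple $\alpha$ is \emph{elementary} if there are non-zero $c_1,\dots,c_s\in A$ such that $(\alpha,c_1,-c_1,\dots,c_s,-c_s)$ is a rearrangement of a concatenation of basic tuples.
\end{defn}

No restriction is placed on the orders of the $c_i$. Elementary tuples are pure.

\begin{que}
Which pure tuples are elementary?
\end{que}

Let $\cR$ be the set of odd squarefree integers $R>1$, prime to $p$, which divide no number of the form $p^j+1$. For $R\in\cR$, let $\varepsilon_R(\alpha)\in\ZZ/2\ZZ$ be the parity of the number of entries of $\alpha$ whose order has exactly the same prime factors as $R$. We call $\alpha$ \emph{even} if $\varepsilon_R(\alpha)=0$ for all $R\in\cR$.

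\begin{thm}\label{relations}
A tuple is elementary if and only if it is pure and even. For every finite subset $\cR_0\subseteq\cR$ there is a pure tuple $\alpha$ such that $\varepsilon_R(\alpha)\neq0$ exactly when $R\in\cR_0$.
\end{thm}

\begin{rmk}
The version of the question which does not involve $p$ is due to Hasse, and Yamamoto \cite{Yam66} discovered that the classical relations do not suffice. They do suffice after tensoring with $\QQ$, by Koblitz and Ogus \cite{KO79}. For a fixed $p$, averaging over Frobenius then shows that any pure tuple becomes elementary when it is repeated many times, the number of repetitions involving the order of $p$ modulo $d$. This is of no use for constructing points, because repetition raises the dimension of the Fermat variety. The content of Theorem~\ref{relations} is that no repetition is needed, except as dictated by parity. Rojas-Le\'on \cite{RL22} has classified the relations which hold identically in varying characters. Otsubo and Yamazaki \cite{OY24} lift the classical relations to motives, and in their \S8 they raise the problem of understanding the integral relations.
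\end{rmk}

We turn to geometry. For $n\geq1$ and $d$ prime to $p$, consider the Fermat variety
\[
\cF_d^n:\quad x_0^d+x_1^d+\dots+x_{n+1}^d=0
\]
over $k$. Under the group $\mu_d^{n+2}/\mu_d$, its primitive middle cohomology is a direct sum of lines $V(\alpha)$, one for each tuple $\alpha=(a_0,\dots,a_{n+1})$ of non-zero elements of $\frac1d\ZZ/\ZZ$ with sum zero. For a product $X$ of Fermat varieties we concatenate the tuples and take the tensor product of the lines, and we call the resulting tuples the \emph{characters of $X$}. Frobenius acts on $V(\alpha)$ through Jacobi sums. Hence, when $\dim X$ is even, $V(\alpha)$ consists of Tate classes if and only if $\alpha$ is pure. See \cite{SK79} or \cite{Ulm02} for these facts.

The Tate classes on $X$ are known to be algebraic. For divisors this follows from \cite{Tat66} and \cite{SK79}. In general it follows from \cite{SK79}, \cite{Mil99} and the recent proof of the Hodge conjecture for CM abelian varieties \cite{OAI26}; see \cite{Mil26}. These proofs give no equations for the cycles. Our main geometric result gives equations, and does not depend on these proofs. It uses the Artin--Schreier curve
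\[
C:\quad z^p-z=w^N,
\]
where $N$ is a suitable multiple of $d$. In Section~\ref{cycles section} we write down a cycle $Z_\beta$ on a power of $C$ for each basic tuple $\beta$, and a correspondence $J_\alpha$ between $X$ and a power of $C$.

\begin{thm}\label{cycles}
Let $X$ be a product of degree~$d$ Fermat varieties over $k$, of even dimension, and let $\alpha$ be a pure and even character of $X$. Let $\beta_1,\dots,\beta_s$ be basic tuples which exhibit $\alpha$ as elementary. Starting from
\[
J_\alpha\times Z_{\beta_1}\times\dots\times Z_{\beta_s},
\]
pair off the factors $C$, intersect with a graph of Frobenius in each pair, and project to $X$, as in Lemma~\ref{contraction}. The result is a cycle $Z_\alpha$ on $X$ whose class spans $V(\alpha)$.
\end{thm}

\begin{cor}\label{all classes}
Assume that $d$ is a prime power, or that the odd part of $d$ divides some $p^j+1$. Then for every even $n$ the cycles $Z_\alpha$ span all the primitive Tate classes in the middle cohomology of $\cF_d^n$.
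\end{cor}

We now come to rational points. Put $K=k(t)$. Davis and Occhipinti \cite{DO14} produce points on
\[
E_d:\quad y^2+xy-t^dy=x^3
\]
from the map
\begin{equation}\label{map DO}
(x,y,t)=(-x_0^dx_2^d,\ -x_0^{2d}x_2^d,\ x_0x_1x_2)
\end{equation}
on the chart $x_3=1$ of $\cF_d^2$. A curve $D$ on which $t$ is non-constant gives a point over the finite extension $k(D)$ of $K$, and its trace is a point $P(D)\in E_d(K)$. For $d=q+1$, with $q$ a power of $p\geq5$ and $q\not\equiv11\bmod12$, they show that a particular family of lines $D$ yields a subgroup of full rank. The same procedure applies to Ulmer's curve \cite{Ulm02}
\[
E_d':\quad y^2+xy=x^3-t^d,
\]
with the last entry of \eqref{map DO} replaced by $x_0^3x_1x_2^2$. It also applies to the Jacobian of
\[
L_{m,d}:\quad y^m=x^{m-1}(x+1)(x+t^d),
\]
where $m\geq2$ is prime to $p$. Here we use two copies of the Fermat curve $u^{md}+v^{md}+1=0$ and the map
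\begin{equation}\label{map L}
(x,y,t)=\bigl(u^{md},\ u^{md}(vv')^d,\ (uu')^m\bigr).
\end{equation}
In all three cases, by the \emph{explicit points} we mean the points $P(D)$, where $D$ runs over the curves occurring in the cycles $Z_\alpha$ of Theorem~\ref{cycles}. For $E_d'$ we also include the traces of the points with $xy=0$.

\begin{thm}\label{legendre}
For all $m\geq2$ and $d\geq1$ prime to $p$, the explicit points rationally generate the Mordell--Weil group of the Jacobian of $L_{m,d}$ over $K$. In particular, for every $d$ prime to $p$ they generate a finite index subgroup of the $K$-points of the Legendre curve $y^2=x(x+1)(x+t^d)$.
\end{thm}

For $e\mid d$ and $E=E_d$ or $E_d'$, let $E(K)_e$ be the part of $E(K)\otimes\QQ$ on which $\mu_d$, acting by $t\mapsto\zeta t$, acts through characters of order $e$.

\begin{thm}\label{other curves}
Let $d$ be prime to $p$ and let $e\mid d$. The span of the explicit points contains $E_d(K)_e$ if $e\not\equiv\pm3\bmod18$, and it contains $E_d'(K)_e$ if $e\not\equiv\pm6\bmod36$. The congruence conditions may be dropped if $e$ divides some $p^j+1$. In particular, the explicit points generate a finite index subgroup of $E_d(K)$ when $3\nmid d$, and of $E_d'(K)$ when $6\nmid d$.
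\end{thm}

Earlier constructions need $d$ to have a special shape. On the Legendre curve, Ulmer \cite{Ulm14} found points for $d\mid p^j+1$, and \cite{BHP20} treats $L_{m,d}$ when $d=p^j+1$ and $m\mid d$. Concei\c c\~ao, Hall and Ulmer \cite{CHU14} computed the rank of the Legendre curve for all $d$: the divisors $e>2$ of $d$ that contribute are those modulo which $p$ is ``balanced''. They also found points for a second family, $d=2(p^j-1)$. They call the balanced cases not covered by these two families \emph{sporadic}, and we know of no earlier construction of points in those cases. Here is one of them.

\begin{eg}\label{example 39}
Let $p=7$ and $d=39$. The relevant characters include $(\tau,\tau)$, where $\tau=(a,\half,\half-a)$ and $a=\frac13+b$ with $b$ of order $13$. We compute with symbols $[a]$ modulo basic tuples and $[\half]$. The powers of $7$ are the units modulo $39$ which are $1$ modulo $3$. Hence $[\half-a]=[-2a]-[-a]=2[a]$, and we must show that $6[a]=0$. The Hasse--Davenport relation for $\ell=13$ at $\frac13$ gives only $12[a]=0$.

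We therefore bring in the prime $5$. Put $y=\sum_c[a+c]$, the sum being over the elements $c$ of order $5$. The relation for $\ell=5$ gives $[a]+y=[5a]=-[a]$. The elements $\frac13+b+c$, with $b$ of order $13$ and $c$ of order $5$, form four Frobenius orbits. Each orbit contains one element with a given $b$ and three with a given $c$. So the relation for $\ell=13$ gives $[\frac13+c]+3y=[\frac13+13c]=[\frac13+c]$. Thus $6[a]=-3y=0$.
\end{eg}

\begin{eg}\label{example 21}
Our method does not reach every Tate class. Let $p=31$ and let $a$ have order $21$. The relation for $\ell=7$ gives $6[a]=0$, and $3a$ is killed by $p^3+1$. So $(a,a,a,-3a)$ is pure, but $\varepsilon_{21}$ does not vanish on it. We construct no cycle for this character.
\end{eg}

The proof of Theorem~\ref{relations} is a systematic form of Example~\ref{example 39}. At a well-chosen auxiliary level the Frobenius orbits are long, so the Hasse--Davenport relations acquire highly divisible coefficients, and these clear the denominators in the theorem of Koblitz and Ogus. The choice of auxiliary primes resembles the one made in the theory of Euler systems. Raising the level has been used in characteristic zero, to shorten Hodge characters, in \cite{MMRV26}.

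\subsection*{Notation and conventions}
Varieties are over $k$. We fix a prime $\lambda\neq p$ and an embedding $\Qb\subset\Qb_\lambda$. Cohomology is \'etale cohomology with coefficients in $\Qb_\lambda$, and Tate twists are suppressed. Cycles have coefficients in $\Qb$. Groups act on cycles and on cohomology by pullback. If $Na=0$, we regard $a$ as the character $\zeta\mapsto\nu(\zeta)^{Na}$ of $\mu_N$. The Fermat variety with its coordinate hyperplanes removed is denoted by a superscript $\circ$, and likewise for products.

\section{Relation to Fermat varieties}\label{points section}

This section reduces Theorems~\ref{legendre} and \ref{other curves} to statements about divisor classes. Let $\mathcal C$ be the smooth projective curve over $K$ given by $E_d$, $E'_d$ or $L_{m,d}$. It has a single point $O$ at infinity. Let $\mathrm{MW}=\Pic^0(\mathcal C)\otimes\QQ$. Let $X=\cF_d^2$ in the first two cases and $X=\cF^1_{md}\times\cF^1_{md}$ in the third. Let $S$ be the surface in $\Gm^3$ defined by the equation of $\mathcal C$, and let $\phi\colon X^\circ\to S$ be the map from the introduction.

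\begin{lem}\label{torsor}
The map $\phi$ is a torsor under a group $\Gamma$ of diagonal automorphisms of $X$. Every character of $X$ which is trivial on $\Gamma$ has the form
\[
(a,a,a,-3a)\ \text{ for }E_d,\qquad(3a,a,2a,-6a)\ \text{ for }E'_d,\qquad(\tau,\tau)\ \text{ for }L_{m,d}.
\]
In the first two cases this is the character $a$ of the quotient group $\mu_d$ which acts on $t$.
\end{lem}

\begin{proof}
For $E_d$ and $E_d'$, a point above $(x,y,t)$ is obtained by solving $x_0^d=y/x$ and $x_2^d=-x^2/y$. The value of $t$ then determines $x_1$, and the equation of $S$ becomes the Fermat equation. So $\Gamma$ is defined by $\zeta_0\zeta_1\zeta_2=1$ in the first case and by $\zeta_0^3\zeta_1\zeta_2^2=1$ in the second.

For $L_{m,d}$ we solve in turn
\[
u^{md}=x,\qquad v^{md}=-1-x,\qquad u'^m=t/u^m,\qquad v'^d=y/(xv^d),
\]
and the equation of $S$ becomes $u'^{md}+v'^{md}+1=0$. Here $\Gamma$ contains every $(\zeta,\eta,\zeta^{-1},\eta^{-1})$, so a character trivial on $\Gamma$ is the same on the two factors.
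\end{proof}

For a curve $D\subset X$, push $D\cap X^\circ$ forward to $S$ and restrict it to the generic fiber of $t$. This gives a divisor $\delta$ on $\mathcal C$, and $P(D)$ is the class of $\delta-(\deg\delta)O$. Let $\mathrm{MW}_0\subseteq\mathrm{MW}$ be spanned by the degree zero divisors supported on $O$ and on the points with $xy=0$. For $E_d$ these points have order $3$. For $L_{m,d}$ they are $m$-torsion, as the divisors of $x$, $x+1$ and $x+t^d$ show. So $\mathrm{MW}_0=0$ in these two cases.

\begin{prop}\label{surjection}
The map $P$ induces a surjection $\NS(X)\otimes\Qb\to(\mathrm{MW}/\mathrm{MW}_0)\otimes\Qb$. The target is spanned by the images of the eigenlines belonging to pure characters of $X$ which are trivial on $\Gamma$.
\end{prop}

\begin{proof}
If $D$ is the divisor of a function, then $\delta$ agrees with the divisor of its norm away from $O$ and $xy=0$. Hence $P$ induces a map $\Pic(X)\to\mathrm{MW}/\mathrm{MW}_0$. The group $\Pic^0(X)$ is torsion because $k=\overline{\FF}_p$, so the map factors through $\NS(X)$. It becomes surjective after tensoring with $\QQ$, since $\phi_*\phi^*$ is multiplication by $|\Gamma|$.

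The map is $\Gamma$-invariant. It kills the hyperplane class of $\cF_d^2$ and the two fiber classes of $\cF^1_{md}\times\cF^1_{md}$, which are represented by curves outside $X^\circ$. The remaining eigenspaces of $\NS(X)\otimes\Qb$ lie in lines $V(\alpha)$, and these $\alpha$ are pure because algebraic classes are Tate classes.
\end{proof}

\section{Eigencycles and graphs of Frobenius}\label{framework section}

Fix an integer $N$ prime to $p$. We take it divisible by $d$, by the orders of the finitely many elements of $A$ under discussion, and by the numbers $p^j+1$ attached to any semiprimitive pairs among them. Let $C$ be the smooth projective model of $z^p-z=w^N$, and let $C^\circ$ be the open subset $w\neq0,\infty$. The group $\FF_p\times\mu_N$ acts by $(z,w)\mapsto(z+u,\zeta w)$. It is classical that
\[
H^1(C)=\bigoplus_{\psi\neq1,\ a\neq0}H(\psi,a),
\]
where $\psi$ runs over characters of $\FF_p$, where $a$ runs over $\frac1N\ZZ/\ZZ$, and where each summand is a line (see for instance \cite{OY24}). The lines $H(\psi,a)$ and $H(\psi^{-1},-a)$ are Poincar\'e dual. We fix $\psi\neq1$ and put $V(a)=H(\psi,a)$.

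Let $Y$ be a product of Fermat varieties and copies of $C$, and let $G$ be the product of the corresponding groups. A \emph{label} $\gamma$ for $Y$ consists of a character of each Fermat factor and a non-zero $a\in\frac1N\ZZ/\ZZ$ for each factor $C$. It determines a character $\chi_\gamma$ of $G$. The $\chi_\gamma$-eigenspace of $H^*(Y)$ is a line $V(\gamma)$ in the middle degree.

\begin{defn}
Let $\dim Y=2n$. A \emph{$\gamma$-cycle} is an $n$-dimensional cycle $Z$ on $Y$ with non-zero cohomology class, such that $g^*Z=\chi_\gamma(g)Z$ for all $g\in G$. For any $n$-cycle $Z$ we put
\[
\Pi_\gamma Z=\sum_{g\in G}\chi_\gamma(g)^{-1}g^*Z.
\]
\end{defn}

The class of a $\gamma$-cycle spans $V(\gamma)$. The product of a $\gamma$-cycle and a $\gamma'$-cycle is a $(\gamma,\gamma')$-cycle. The cycle $\Pi_\gamma Z$ is a $\gamma$-cycle if and only if $Z$ pairs non-trivially with the $\chi_\gamma^{-1}$-eigenline.

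Choose $\epsilon\in k$ with $\epsilon^N=-1$, and define morphisms $C\to C$ by $\iota(z,w)=(-z,\epsilon w)$ and $\Phi(z,w)=(z^p,w^p)$. Both induce automorphisms of $H^1(C)$, and for every non-trivial $\psi'$ we have
\begin{equation}\label{pullbacks}
\iota^*H(\psi',a)=H(\psi'^{-1},a),\qquad\Phi^*H(\psi',a)=H(\psi',pa).
\end{equation}
By the \emph{graphs of Frobenius} we mean the distinct irreducible curves
\[
\Delta_j=\{(\iota\Phi^jP,P):P\in C\}\subset C\times C,\qquad j\geq0.
\]
By \eqref{pullbacks} and Poincar\'e duality,
\begin{equation}\label{graph pairing}
\Delta_j\ \text{ pairs non-trivially with }\ H(\psi',a)\otimes H(\psi',-p^ja).
\end{equation}

The next lemma allows us to cancel a pair of opposite entries. The freedom to choose $j$ takes the place of a moving lemma.

\begin{lem}\label{contraction}
Let $Z$ be a $(\gamma,c,-c)$-cycle on $Y\times C\times C$. Delete the components of $Z$ whose image in $C\times C$ is a point, and call the result $Z_1$. Among the $j$ with $p^j\equiv1\bmod N$, each component of $Z_1$ lies in $Y\times\Delta_j$ for at most one. For any other such $j$,
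\[
(\pr_Y)_*\bigl(Z_1\cdot(Y\times\Delta_j)\bigr)
\]
is a $\gamma$-cycle on $Y$.
\end{lem}

\begin{proof}
The set of deleted components is stable under the group, so $Z-Z_1$ is an eigenvector for the same character as $Z$. Its class therefore lies in $V(\gamma)\otimes V(c)\otimes V(-c)$. It also lies in $H^*(Y)\otimes H^4(C\times C)$, so it is zero. Thus $Z_1$ is a $(\gamma,c,-c)$-cycle.

Each component of $Z_1$ has positive-dimensional image in $C\times C$, and that image lies in at most one $\Delta_j$. For the other values of $j$ the intersection is proper. If $Z_1$ has class $v\times v'\times v''$, the displayed cycle has class $\bigl(\int_{\Delta_j}v'\times v''\bigr)v$, which is non-zero by \eqref{graph pairing}. The construction commutes with $G$.
\end{proof}

We will verify that our cycles have non-zero class by working with sheaves. The open set $Y^\circ$ is a $G$-torsor $\pi\colon Y^\circ\to B$. Here $B$ has a factor $\Gm$, with coordinate $w^N$, for each copy of $C$. For each $\cF_d^n$ it has a factor
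\[
U=\{(u_0,\dots,u_n)\in\Gm^{n+1}:u_0+\dots+u_n=1\},\qquad u_i=-(x_i/x_{n+1})^d.
\]
Let $\cL_\gamma$ be the rank one summand of $\pi_*\Qb_\lambda$ on which $G$ acts by $\chi_\gamma^{-1}$. On a factor $\Gm$ with coordinate $x$, it is the product $\cL_a=\cK_a(x)\otimes\cA(x)$ of a Kummer sheaf and an Artin--Schreier sheaf. On a factor $U$ it is $\bigotimes_{i=0}^n\cK_{a_i}(u_i)$. We use the usual rules: $\cK_a(x)$ is additive in $a$ and multiplicative in $x$, $\cA(x)$ is additive in $x$, and both are trivial when $x$ is constant.

The complement $Y\setminus Y^\circ$ is a union of $G$-stable strata. Each is fixed pointwise by a subgroup $\mu_d$ or $\mu_N$ on which $\chi_\gamma$ is non-trivial, so $\chi_\gamma^{\pm1}$ does not occur in the cohomology of the complement. It follows that $H_c^*(B,\cL_\gamma)$ is the $\chi_\gamma^{-1}$-eigenline of $H^*(Y)$, and that
\begin{equation}\label{clean}
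H_c^{\dim B}(B,\cL_\gamma)\times H_c^{\dim B}(B,\cL_\gamma^\vee)\to H_c^{2\dim B}(B)\quad\text{is a perfect pairing of lines.}
\end{equation}

\begin{lem}\label{criterion}
Let $\dim Y=2n$ and let $\rho\colon W\to B$ be a finite morphism, with $W$ irreducible of dimension $n$. Assume that $\rho^*\colon H_c^{2n}(B,\cL_\gamma)\to H_c^{2n}(W,\rho^*\cL_\gamma)$ is non-zero. Let $Z$ be the closure in $Y$ of the image of an irreducible component of $W\times_BY^\circ$. Then $\Pi_\gamma Z$ is a $\gamma$-cycle.
\end{lem}

\begin{proof}
The space $H_c^{2n}(W\times_BY^\circ)$ has a basis indexed by the irreducible components, which $G$ permutes transitively. By hypothesis, a generator $v$ of the $\chi_\gamma^{-1}$-eigenline pulls back to a non-zero eigenvector in this space. All the coordinates of such a vector are non-zero. One of them is a positive integer multiple of $\int_Zv$.
\end{proof}

We call $\Pi_\gamma Z$ the \emph{cycle attached to $\rho$}. Changing the component multiplies it by a root of unity.

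\section{The basic cycles}\label{cycles section}

We begin with the correspondence between Fermat varieties and powers of $C$. It is the geometric form of the expression of a Jacobi sum by Gauss sums; compare \cite{SK79} and \cite{OY24}.

\begin{prop}\label{jacobi}
Let $\alpha=(a_0,\dots,a_{n+1})$ be a character of $\cF_d^n$. The cycle $J_\alpha$ on $\cF_d^n\times C^{n+2}$ attached to
\[
\rho\colon U\times\Gm\to U\times\Gm^{n+2},\qquad(u,s)\mapsto(u;\ u_0s,\dots,u_ns,\,-s)
\]
is an $(\alpha;-a_0,\dots,-a_{n+1})$-cycle.
\end{prop}

\begin{proof}
Put $W=U\times\Gm$ and $\cG=\cL_\alpha(u)\otimes\cL_{-a_{n+1}}(-s)$. The map $\kappa\colon W\to\Gm^{n+1}$ sending $(u,s)$ to $(u_0s,\dots,u_ns)$ is an open immersion. Since $\sum u_i=1$ and $\sum a_i=0$, it pulls $\cL_{-a_0}\boxtimes\dots\boxtimes\cL_{-a_n}$ back to $\cG^\vee$. Up to the order of the factors and the sign of $s$, the map $\rho$ is the graph of $\kappa$, so it is a closed immersion. For $v\in H_c^{n+1}(W,\cG)$ and $v'\in H_c^{n+1}(W,\cG^\vee)$ we have $\rho^*(v\times\kappa_!v')=v\cup v'$. This is non-zero for suitable $v,v'$ by \eqref{clean}, and Lemma~\ref{criterion} applies.
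\end{proof}

For a product of Fermat varieties, $J_\alpha$ denotes the product of these cycles. We now treat the three kinds of basic tuples. For $\beta=(a,-p^ja)$ we put
\[
Z_\beta=\Pi_\beta\Delta_j.
\]
This is a $\beta$-cycle, by \eqref{graph pairing} applied to $\psi^{-1}$ and $-a$.

The cycles for the Hasse--Davenport tuples are the Artin--Schreier counterparts of Aoki's cycles \cite{Aok87}. The corresponding relation among motives is proved in \cite{OY24}, and the argument by symmetric powers goes back to Deligne and Terasoma. We include a proof in the form that we need. Write $e_1,\dots,e_\ell$ for the elementary symmetric polynomials in $\xi_1,\dots,\xi_\ell$.

\begin{prop}\label{hasse-davenport}
Let $\beta$ be as in Definition~\ref{basic}(2). If $\ell=2h+1$, put
\[
W=\{\xi\in\Gm^\ell:e_1=\dots=e_h=0\},\qquad\rho(\xi)=(\xi_1^\ell,\dots,\xi_\ell^\ell,\,-\ell e_\ell).
\]
If $\ell=2$, put
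\[
W=\{\xi\in\Gm^2:e_1\neq0\},\qquad\rho(\xi)=(\xi_1^2,\ \xi_2^2,\ 2e_2,\,-e_1^2).
\]
Then the cycle $Z_\beta$ attached to $\rho$ is a $\beta$-cycle.
\end{prop}

\begin{proof}
We first check that $W$ is irreducible when $\ell$ is odd. The cone $e_1=\dots=e_h=0$ in $\AA^\ell$ is a complete intersection of dimension $h+1$. Its Jacobian matrix is row equivalent to $(\xi_i^{j-1})_{j\leq h}$. So the cone is smooth except where the $\xi_i$ take fewer than $h$ distinct values, a locus of dimension at most $h-1$. It is therefore normal. Being connected, it is irreducible.

Write $B=\Gm^\ell\times B'$, and let $\cL'$ be the factor of $\cL_\beta$ on $B'$. The $\ell$-th power map pulls each $\cL_{b_i}$ back to $\cM=\cK_a(\xi)\otimes\cA(\xi^\ell)$. By the projection formula, $H_c^*(\Gm,\cM)$ is concentrated in degree $1$, and it has a basis $v_1,\dots,v_\ell$ with $v_i$ pulled back from $H_c^1(\Gm,\cL_{b_i})$. Let $v'$ span $H^*_c(B',\cL')$. Embed $W$ as a closed subvariety of $\Gm^\ell\times B'$, using $\xi$ and the $B'$-coordinates of $\rho$. In particular $\rho$ is finite. By Lemma~\ref{criterion}, we must show that $v_1\times\dots\times v_\ell\times v'$ has non-zero restriction to $W$.

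Let $\Sigma=\AA^{\ell-1}\times\Gm$ be the quotient of $\Gm^\ell$ by the symmetric group $\mathfrak S_\ell$, with coordinates $e_1,\dots,e_\ell$. The sheaf $\cM^{\boxtimes\ell}$ is the pullback of
\[
\cP=\cK_a(e_\ell)\otimes\cA(\xi_1^\ell+\dots+\xi_\ell^\ell)
\]
from $\Sigma$. The resulting action of $\mathfrak S_\ell$ on $\cM^{\boxtimes\ell}$ is the permutation action, because both are trivial on the stalks along the diagonal. The variety $W$ is the preimage of a closed subvariety $W_0\subset\Sigma\times B'$. We claim that the restriction map
\begin{equation}\label{restriction}
H_c^{2\dim W}(\Sigma\times B',\cP\boxtimes\cL')\to H_c^{2\dim W}(W_0,\cP\boxtimes\cL')
\end{equation}
is non-zero.

Suppose that $\ell$ is odd. Every monomial of weight $\ell$ in the $e_i$, other than $e_\ell$, contains some $e_i$ with $i\leq h$. Waring's formula for power sums thus gives
\[
\xi_1^\ell+\dots+\xi_\ell^\ell=\ell e_\ell+\sum_{i=1}^he_if_i,\qquad f_i=-\ell e_{\ell-i}+(\text{a polynomial in }e_1,\dots,e_{\ell-i-1}).
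\]
So $e_1,\dots,e_h,f_1,\dots,f_h,e_\ell$ are coordinates on $\Sigma$. In these coordinates \eqref{restriction} is a tensor product of $h+1$ maps. The first $h$ are the restrictions from $H_c^2(\AA^2,\cA(e_if_i))$ to the line $e_i=0$. They are isomorphisms, since the fibers over $e_i\neq0$ have no compactly supported cohomology. The last is the pairing \eqref{clean} for $\cL_{-a}$, because $\cK_a(e_\ell)\otimes\cA(\ell e_\ell)$ is dual to $\cL_{-a}(-\ell e_\ell)$.

Suppose that $\ell=2$. Then $\cP=\cA(e_1^2)\otimes\cK_a(e_2)\otimes\cA(-2e_2)$, and \eqref{restriction} is a tensor product of two maps. The one involving $e_2$ is again the pairing \eqref{clean} for $\cL_{-a}$. For the other, note that $\cA(e_1^2)$ is, on $e_1\neq0$, the pullback of $\cL_{1/2}^\vee$ under $e_1\mapsto-e_1^2$. On classes obtained by pulling back and extending by zero, the map is twice the pairing \eqref{clean} for $\cL_{1/2}$. This proves the claim.

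Take a class not killed by \eqref{restriction} and pull it back to $\Gm^\ell\times B'$. The result is $\mathfrak S_\ell$-invariant. It restricts non-trivially to $W$, since $W\to W_0$ is finite and surjective. The $v_i$ have odd degree, so the invariant classes form the line $\bigwedge^\ell H_c^1(\Gm,\cM)\otimes v'$. This line is spanned by the sum of the $\mathfrak S_\ell$-translates of $v_1\times\dots\times v_\ell\times v'$. As $W$ is $\mathfrak S_\ell$-stable, the class $v_1\times\dots\times v_\ell\times v'$ itself restricts non-trivially to $W$.
\end{proof}

For the semiprimitive pairs we use the Heisenberg group of automorphisms studied in \cite{GV92}. Its elements play the part that the lines play in \cite{DO14}. Let $q=p^j$, suppose that $(q+1)a=0$, and let $C'$ be the quotient $z^p-z=w^{q+1}$ of $C$. If $c^{q^2}=-c$ and $c_0^p-c_0=c^{q+1}$, then
\[
\sigma_c(z,w)=\Bigl(z+c_0-\sum_{i=0}^{j-1}(c^qw)^{p^i},\ w+c\Bigr)
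\]
is an automorphism of $C'$. Let $D_c\subset C\times C$ be the pullback of the curve $\{(\sigma_c\iota P,P):P\in C'\}$.

\begin{prop}\label{heisenberg}
Let $\beta=(a,\half)$. For at least one of the $q^2$ values of $c$, the cycle $Z_\beta=\Pi_\beta D_c$ is a $\beta$-cycle.
\end{prop}

\begin{proof}
The $\sigma_c$, with all choices of $c_0$, form a group of order $pq^2$. The commutator of $\sigma_b$ and $\sigma_c$ translates $z$ by $\pm\sum_{i<j}(c^qb-b^qc)^{p^i}$. For $c\neq0$ this is a non-zero polynomial in $b$ of degree less than $q^2$. So the group is extraspecial with center $\FF_p$, and its irreducible representation with central character $\psi^{-1}$ has dimension $q$. This is also the dimension of the $\psi^{-1}$-part of $H^1(C')$, which is therefore irreducible.

Hence, for some $c$, the line $\sigma_c^*H(\psi^{-1},-a)$ has non-zero projection to $H(\psi^{-1},\half)$. By \eqref{pullbacks} and Poincar\'e duality, $D_c$ then pairs non-trivially with $H(\psi^{-1},-a)\otimes H(\psi^{-1},\half)$.
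\end{proof}

A suitable $c$ can be recognized by computing the intersection number of $\Pi_\beta D_c$ with its complex conjugate, which is non-zero exactly when $c$ is suitable.

\section{Properties of the group of relations}\label{algebra section}

Let $\Lambda$ be the free abelian group on the orbits of multiplication by $p$ on $A$, and write $[a]$ for the orbit of $a$. For primes $\ell\neq p$, define commuting operators on $\Lambda$ by
\[
T_\ell[a]=\sum_{\ell b=a}[b],\qquad\omega[a]=[-a].
\]
Let $\cD_0$ be the quotient of $\Lambda$ by the images of $1+\omega$ and of all the $T_\ell-1$. Let $\cD$ be the further quotient by the classes $[a]$ such that $a$ is killed by some $p^j+1$. These include $[0]$ and $[\half]$. They are $2$-torsion in $\cD_0$, because $[a]=[-a]$ in $\Lambda$. A tuple $\alpha$ has a class $[\alpha]=\sum[a_i]$ in $\cD$.

\begin{lem}\label{elementary}
A tuple $\alpha$ of even length is elementary if and only if $[\alpha]=0$ in $\cD$.
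\end{lem}

\begin{proof}
Identify tuples, up to order, with elements of the free abelian group on $A\setminus\{0\}$. Then $\cD$ is the quotient of this group by the basic tuples and the one-term tuple $(\half)$. So elementary tuples have class zero.

Conversely, let $[\alpha]=0$. Then $\alpha$ is an integer combination of basic tuples and $(\half)$. Comparing lengths shows that the coefficient of $(\half)$ is even. Since $(\half,\half)$ is basic, we can write $\alpha+\sum\beta'_i=\sum\beta_j$ with all $\beta'_i$ and $\beta_j$ basic. Add to both sides the basic tuples obtained by negating every entry of the $\beta'_i$. The left side becomes $\alpha$ together with pairs $(c,-c)$.
\end{proof}

Put $\mathbf B(a)=\langle a\rangle-\half$ for $a\neq0$, and $\mathbf B(0)=0$. Let $\theta[a]$ be the function on $\Aut(A)$ whose value at $\sigma$ is the average of $\mathbf B$ over the Frobenius orbit of $\sigma a$. The function $\mathbf B$ is odd and satisfies $\sum_{\ell b=a}\mathbf B(b)=\mathbf B(a)$, so $\theta$ is a homomorphism on $\cD$. By \eqref{pure}, a tuple $\alpha$ is pure if and only if $\theta[\alpha]=0$. The following lemma is essentially the theorem of Koblitz and Ogus \cite{KO79}.

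\begin{lem}\label{kernel}
The kernel of $\theta$ is the torsion subgroup of $\cD$.
\end{lem}

\begin{proof}
The target of $\theta$ is torsion-free. So it suffices to show, for each $d$, that $\theta$ is injective on the subspace of $\cD\otimes\CC$ spanned by the $[a]$ with $da=0$. The group $(\ZZ/d\ZZ)^*$ acts on this subspace and preserves the kernel. Each isotypic component is spanned by the elements
\[
s_e=\sum_{t\in(\ZZ/d\ZZ)^*}\chi(t)[t/e],\qquad e\mid d,
\]
for a fixed character $\chi$. We have $s_e=0$ unless $\chi$ is odd, $\chi(p)=1$, and the conductor $e_0$ of $\chi$ divides $e$. Assume that these conditions hold, and let $\ell$ be a prime with $e\ell\mid d$. Sum the relations $T_\ell[t/e]=[t/e]$ with weights $\chi(t)$. On the left, the terms of order $e\ell$ give a positive multiple of $s_{e\ell}$, and the other terms give a multiple of $s_e$. So $s_{e\ell}$ is a multiple of $s_e$, and the component is spanned by $s_{e_0}$. The value of $\theta(s_{e_0})$ at the identity is a non-zero multiple of the Bernoulli number $B_{1,\chi}$, which is non-zero for odd primitive $\chi$.
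\end{proof}

The next lemma is the source of the divisibility seen in Example~\ref{example 39}.

\begin{lem}\label{divisibility}
Let $r$ be a prime, possibly equal to $p$, and let $i\geq1$.
\begin{enumerate}
\item If $r$ divides the order of $a$, then $T_r^n[a]\in r^i\Lambda$ for all large $n$.
\item Let $M$ be prime to $pr$ and let $t$ be prime to $M$. There is a prime $\ell\neq p$ such that $T_\ell[a]-[ta]\in r^i\Lambda$ for all $a$ with $Ma=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $q>1$ be a power of $p$ with $qa=a$. Then $q\equiv1\bmod r$, and multiplication by $q$ permutes the solutions $b$ of $r^nb=a$. Each solution has order divisible by $r^{n+1}$. So the length of each orbit is a multiple of the order of $q$ modulo $r^{n+1}$. That order is a power of $r$ which tends to infinity with $n$. Elements of one orbit have the same class in $\Lambda$, and the claim follows.

(2) Let $f$ be the order of $p$ modulo $M$, and choose $n$ such that $r^n$ is $r^i$ times the $r$-part of $f$. Put $F=\QQ(\mu_{Mr^n})$. Then $p$ is not an $r$-th power in $F$. For odd $r$ this is because $\QQ(p^{1/r})$ is not Galois over $\QQ$, and for $r=2$ it is because $p$ is unramified in $F$. So every automorphism of $F$ extends to an automorphism of $F(p^{1/r})$ which moves $p^{1/r}$. If it fixes $\mu_r$, it then moves every $r$-th root of $p$. By Chebotarev's theorem there is a prime $\ell\nmid pMr$ such that
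\[
\ell t\equiv1\bmod M,\qquad\ell\equiv1\bmod r^n,\qquad p\text{ is not an $r$-th power modulo }\ell.
\]
The order of $p$ modulo $\ell$ is divisible by $r^n$, so the order of $p^f$ is divisible by $r^i$.

If $Ma=0$, the solutions of $\ell b=a$ are $ta+c$ with $\ell c=0$. Multiplication by $p^f$ fixes $ta$, and it permutes the non-zero $c$ in orbits of length divisible by $r^i$. Hence $T_\ell[a]-[ta]\in r^i\Lambda$.
\end{proof}

\begin{prop}\label{killed by 2}
The torsion subgroup of $\cD$ is killed by $2$.
\end{prop}

\begin{proof}
The kernel of $\cD_0\to\cD$ is torsion, so it is enough to treat $\cD_0$. We do this one prime $r$ at a time. Let $x\in\Lambda$ represent an element of $\cD_0$ killed by $r^i$. Then
\begin{equation}\label{torsion relation}
r^ix=\sum_sO_sy_s,
\end{equation}
a finite sum in which $y_s\in\Lambda$ and each operator $O_s$ is $1+\omega$ or some $T_{\ell'}-1$.

Choose $M$ prime to $pr$ which kills every $a$ of order prime to $r$ occurring in the $y_s$. Let $\ell$ be given by Lemma~\ref{divisibility}(2) with $t=-1$. Take $n$ so large that Lemma~\ref{divisibility}(1) applies to every other $a$ occurring in the $y_s$. Put
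\[
\Psi=T_r^n(T_\ell-\omega).
\]
(If $r=p$ there are no such other $a$, and we omit the factor $T_r^n$.) Every $[a]$ occurring in the $y_s$ is sent into $r^i\Lambda$ by one of the two commuting factors of $\Psi$. So $\Psi y_s=r^iy'_s$ with $y'_s\in\Lambda$.

Apply $\Psi$ to \eqref{torsion relation}. It commutes with the $O_s$, and $\Lambda$ is torsion-free, so we may cancel $r^i$ to get $\Psi x=\sum O_sy'_s$. Thus $\Psi x=0$ in $\cD_0$. But $\Psi$ acts on $\cD_0$ as multiplication by $2$.
\end{proof}

\begin{prop}\label{mod 2}
The $\varepsilon_R$ induce an isomorphism $\cD/2\cD\to\bigoplus_{R\in\cR}\ZZ/2\ZZ$. Every class in $\cD/2\cD$ contains a torsion element.
\end{prop}

\begin{proof}
We first check that basic tuples are even. This is clear for types (1) and (3). For type (2), if $a$ has even order then so does every entry. Suppose that $a$ has odd order $e$. If $\ell=2$, there are two entries of order $e$, and the others have even order. If $\ell\mid e$, the orders of all $\ell+1$ entries have the same prime factors. If $\ell\nmid2e$, there are two entries of order $e$ and $\ell-1$ entries of order $e\ell$. So the map is well defined, and it is surjective because it sends the $[1/R]$ to the standard basis.

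For injectivity we show that the $[1/R]$, for $R\in\cR$, generate $\cD/2\cD$. We apply Lemma~\ref{divisibility} with $r^i=2$, recalling that each $T_\ell$ is the identity on $\cD$. By part (1), $[a]\in2\cD$ if $a$ has even order. By part (2), if $a$ has odd order $e$ then $[a]$ modulo $2\cD$ depends only on $e$. If $\ell\mid e$, the relation $[a]=T_\ell[a]$ expresses $[a]$ as a sum of an odd number of terms of order $e\ell$. So $[a]\equiv[1/R]$ modulo $2\cD$, where $R$ is the product of the primes dividing $e$. Finally, $[1/R]=0$ if $R\notin\cR$.

For the last assertion, let $a=1/R$ and apply Lemma~\ref{divisibility}(2) with $r^i=4$ and $t=-1$. It gives $2[a]=4y$ for some $y\in\cD$. Then $[a]-2y$ is torsion.
\end{proof}

\section{Proofs of Theorems~\ref{relations} and \ref{cycles}}

\begin{proof}[Proof of Theorem~\ref{relations}]
An elementary tuple has class zero in $\cD$, so it is pure and even. Conversely, let $\alpha$ be pure and even. By Proposition~\ref{mod 2} we have $[\alpha]=2y$ for some $y\in\cD$. By Lemma~\ref{kernel} the class $[\alpha]$ is torsion, and hence so is $y$. Proposition~\ref{killed by 2} gives $2y=0$, and $\alpha$ is elementary by Lemma~\ref{elementary}.

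Given $\cR_0$, Proposition~\ref{mod 2} provides a torsion element of $\cD$ with the prescribed parities. We can represent it by a tuple of even length, replacing each $-[a]$ by $[-a]$ and appending entries $\half$ if necessary. This tuple is pure by Lemma~\ref{kernel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cycles}]
The tuples $\beta_1,\dots,\beta_s$ exist by Theorem~\ref{relations}. Choose $N$ for them as in Section~\ref{framework section}. By Section~\ref{cycles section}, the product $J_\alpha\times Z_{\beta_1}\times\dots\times Z_{\beta_s}$ is a $\gamma$-cycle on the product of $X$ with a power of $C$, where $\gamma$ is as follows. The label of $X$ is $\alpha$. The copies of $C$ in $J_\alpha$ are labelled by the negatives of the entries of $\alpha$. The other copies are labelled by the entries of $\alpha$ and by pairs $(c_i,-c_i)$. So all the copies of $C$ fall into pairs with opposite labels. Applying Lemma~\ref{contraction} to each pair in turn leaves an $\alpha$-cycle $Z_\alpha$ on $X$.
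\end{proof}

\begin{proof}[Proof of Corollary~\ref{all classes}]
If the odd part of $d$ divides some $p^j+1$, then no $R\in\cR$ divides $d$. This includes the case where $d$ is a power of $2$. If $d$ is an odd prime power, then the orders of all $n+2$ entries of a character have the same prime factor. In both cases every character is even.
\end{proof}

\section{Proofs of Theorems~\ref{legendre} and \ref{other curves}}

\begin{proof}[Proof of Theorem~\ref{legendre}]
By Lemma~\ref{torsor} and Proposition~\ref{surjection}, the space $\mathrm{MW}\otimes\Qb$ is spanned by the images of the eigenlines belonging to pure characters of the form $\alpha=(\tau,\tau)$. Such a character is even. By Theorem~\ref{cycles} its eigenline is spanned by $Z_\alpha$, and $P(Z_\alpha)$ is a linear combination of explicit points. So the explicit points span $\mathrm{MW}$. For $m=2$ the elliptic curve is non-isotrivial, so its Mordell--Weil group is finitely generated and the index is finite.
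\end{proof}

\begin{proof}[Proof of Theorem~\ref{other curves}]
The space $\mathrm{MW}_0$ is $\mu_d$-stable and is spanned by explicit points, and the surjection in Proposition~\ref{surjection} is compatible with the action of $\mu_d$. Arguing as above, it suffices to show that the characters in Lemma~\ref{torsor} are even when $a$ has order $e$. This is clear if $e$ divides some $p^j+1$.

Consider $(a,a,a,-3a)$. If $e$ is even, every entry has even order. If $e$ is odd and $e\not\equiv\pm3\bmod18$, then $3\nmid e$ or $9\mid e$, and the orders of all four entries have the same prime factors.

Consider $(3a,a,2a,-6a)$. If $e$ is odd, then $a$ and $2a$ have equal orders, and so do $3a$ and $-6a$. If $4\mid e$, every entry has even order. If $e\equiv2\bmod4$, the entries of odd order are $2a$ and $-6a$, and their orders have the same prime factors unless $e\equiv\pm6\bmod36$.

Both curves are non-isotrivial, so the statements about the index follow.
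\end{proof}

Taking traces of the explicit points under the Galois group of the constant field gives the corresponding results over $\FF_q(t)$, for any power $q$ of $p$.

\section{Further directions}

We close with some questions left open by our construction.

\begin{enumerate}
\item Can the parity condition be removed from Theorem~\ref{cycles}? Theorem~\ref{relations} shows that the three kinds of basic cycles cannot do this. It also shows that one more cycle for each $R\in\cR$ would suffice, belonging to any pure tuple on which $\varepsilon_R$ alone is non-zero. For $E_d$, Example~\ref{example 21} is a natural first case.
\item What is the index of the subgroup generated by the explicit points? Our cycles pass through high powers of $C$, and we expect the points to have large height. In \cite{Ulm14} the index of a much simpler set of points measures the Tate--Shafarevich group.
\item How small can the auxiliary level $N$ be, in terms of $d$ and $p$? Our proof of Lemma~\ref{divisibility} appeals to Chebotarev's theorem, whereas the prime $5$ was enough in Example~\ref{example 39}.
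\item What happens for $p=2$? We used that $p$ is odd in working with the element $\half$ and in Lemma~\ref{divisibility}.
\end{enumerate}

\end{document}
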